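\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}


\begin{document}

\title[Heat kernel bounds on metric trees]{An elementary proof of heat kernel bounds on symmetric metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided bound of Frank and Kova\v{r}\'{\i}k for the heat kernel of a symmetric metric tree with doubling branching function. Besides the Markov property, it uses only the spectral theorem and one-variable calculus. As an application we obtain polynomial decay of the heat kernel from a lower bound on the branching function alone.
\end{abstract}

\keywords{Heat kernel, metric tree, spectral projection, Nikolskii inequality}

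\maketitle

\section{Introduction}

The rate at which heat dissipates on a non-compact space is closely tied to the volume growth of that space. The usual route from one to the other leads through functional inequalities. By a theorem of Grigor'yan and Saloff-Coste, volume doubling and the Poincar\'e inequality are together equivalent to two-sided Gaussian bounds on the heat kernel; see, e.g., \cite{Gr,Sa} and, for metric graphs, \cite{Ha}. This is a deep result, whose proofs go through Sobolev-type inequalities and an iteration scheme such as Moser's.

The purpose of this paper is to obtain on-diagonal bounds on symmetric metric trees without this machinery. Let $k(x,y,t)$ be the heat kernel of such a tree, $|x|$ the distance from $x$ to the root, and $g_0(r)$ the number of points with $|x|=r$. Frank and Kova\v{r}\'{\i}k \cite{FK} proved that if $g_0(2r)\leq C_0\,g_0(r)$, then
\begin{equation}\label{main}
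\frac{1}{c\,\sqrt t\ g_0(|x|+\sqrt t)}\ \leq\ k(x,x,t)\ \leq\ \frac{c\ g_0(|x|)}{\sqrt t\ g_0(|x|+\sqrt t)}\,.
\end{equation}
They expand $k$ in the partial waves of \cite{Ca,NS} and compare each term with the radial one. They then verify volume doubling and, by means of a weighted Hardy inequality, the Poincar\'e inequality on the half-line with weight $g_0$, and apply the Grigor'yan--Saloff-Coste theorem. We are not aware of another proof of \eqref{main} in the literature. In particular, the estimates of \cite{Ku,BCY}, which cover many trees, require balls of equal radius to have comparable volumes, and this fails here whenever $g_0$ is unbounded.

We need none of these steps. The radial kernel is an average of $k$ over a sphere, so that it can be compared with $k$ in two lines. The upper bound comes from the following observation. A radial function $f$ with spectrum in $[0,R^{-2}]$ is controlled at distance $\geq R$ from the root by the one-dimensional Sobolev inequality. Since no flux passes through the root, at smaller distances it differs from $f(R)$ by at most half the supremum which we are trying to estimate, and this error can be absorbed. For the lower bound we test the heat kernel against one explicit function.

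Several of the underlying ideas are known. Lyons and Oveis Gharan \cite{LO} bound return probabilities of random walks through the energy of functions in a spectral subspace, and our upper bound follows this scheme. The ingredient we add is the absorption argument in Lemma~\ref{nik}. Related bounds on the spectral function of a string at its endpoint go back to Kac \cite{Ka}. Our lower bound is an analytic form of the standard argument which combines mean exit times with the Cauchy--Schwarz inequality, see, e.g., \cite{Ku,Cr}, and the function $h$ used there is classical in the theory of one-dimensional diffusions \cite{IM}. For the use of spherical symmetry on discrete graphs we refer to \cite{KR}.

\section{Main results}

\subsection{Preliminaries}

Let $\Gamma$ be a metric tree with root $o$ and $\sup_{x\in\Gamma}|x|=\infty$. As in \cite{FK}, we call $\Gamma$ \emph{symmetric} if all vertices of generation $l$ have the same distance to $o$ and the same finite number $b_l$ of outgoing edges, with $b_0=1$ and $b_l\geq2$ for $l\geq1$. In this case the isometries of $\Gamma$ fixing $o$ act transitively on each sphere $\{|x|=r\}$, and the branching function
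$$
g_0(r)=\#\{x\in\Gamma:\ |x|=r\},\qquad r\geq0,
$$
is finite, non-decreasing and at least $1$.

All functions are real-valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2(\Gamma)$. The space $H^1(\Gamma)$ consists of the continuous functions $f$ which are locally absolutely continuous on the edges and satisfy $f,f'\in L_2(\Gamma)$. The Neumann Laplacian $H=-\Delta_\Gamma^N$ is the self-adjoint operator with quadratic form $\|f'\|^2$ on $H^1(\Gamma)$.

Let us recall the basic properties of its heat kernel. Integrating $(f^2)'$ along an infinite ray gives
\begin{equation}\label{sob}
\|f\|_\infty^2\leq 2\,\|f\|\,\|f'\|,\qquad f\in H^1(\Gamma).
\end{equation}
Hence for $t>0$ the functional $f\mapsto(e^{-tH}f)(x)$ is bounded on $L_2(\Gamma)$, and $k(x,\cdot,t)$ is the vector representing it. By the semigroup law, $k(x,\cdot,t+\tau)=e^{-\tau H}k(x,\cdot,t)$. Thus $k(x,\cdot,t)$ is continuous and $k(x,x,t)=\|k(x,\cdot,t/2)\|^2$. Finally, the form does not increase when $f$ is replaced by $\min\{f_+,1\}$. By the Beurling--Deny criterion \cite[Sec.~1.3]{Da}, $0\leq f\leq1$ therefore implies $0\leq e^{-tH}f\leq1$, that is,
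\begin{equation}\label{markov}
k(x,y,t)\geq0,\qquad \int_\Gamma k(x,y,t)\,dy\leq1.
\end{equation}

\subsection{Main results}

The theorem we are going to prove is \cite[Thm.~2.3]{FK}.

\begin{theorem}[Frank--Kova\v{r}\'{\i}k]\label{thm:main}
Let $\Gamma$ be a symmetric tree such that
\begin{equation}\label{double}
g_0(2r)\leq C_0\,g_0(r)\qquad\text{for all }r\geq0.
\end{equation}
Then \eqref{main} holds for all $x\in\Gamma$ and $t>0$, with a constant $c$ depending only on $C_0$.
\end{theorem}

We obtain the upper bound in \eqref{main} as a special case of an estimate which needs no growth assumption.

\begin{theorem}\label{thm:general}
Let $\Gamma$ be a symmetric tree. Then for all $x\in\Gamma$ and $t>0$,
$$
k(x,x,t)\ \leq\ \frac{8\,g_0(|x|)}{\sqrt t}\ \sum_{n=1}^\infty\frac{\sqrt n\ e^{1-n}}{g_0\big(\max\{|x|,\sqrt{t/n}\}\big)}\,.
$$
\end{theorem}

The paper is organized as follows. In Section~\ref{sec:radial} we pass from the tree to the half-line, and in Section~\ref{sec:proofs} we prove both theorems. Section~\ref{sec:appl}, which is not needed for these proofs, contains an application of Theorem~\ref{thm:general}.

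\section{Averaging the heat kernel on symmetric trees}\label{sec:radial}

We identify a radial function $f(|\cdot|)$ on $\Gamma$ with $f\in L_2(\R_+,g_0\,ds)$, which preserves norms. The radial functions are precisely those fixed by all root-preserving isometries. These isometries preserve the quadratic form and so commute with $H$. Hence the radial subspace reduces $H$, and the part of $H$ in it is the operator $A_0$ with quadratic form
$$
\int_0^\infty |f'|^2\,g_0\,ds,\qquad f\in H^1(\R_+,g_0\,ds).
$$

From now on we fix $x\in\Gamma$, write $r=|x|$ and put
\begin{equation}\label{average}
u_t=\frac1{g_0(r)}\sum_{|y|=r}k(y,\cdot,t).
\end{equation}
A root-preserving isometry only permutes the summands, so $u_t$ is radial. From the properties of $k$ we get, for every $f\in L_2(\R_+,g_0\,ds)$,
\begin{equation}\label{props}
(u_t,f)=(e^{-tA_0}f)(r),\qquad u_{t+\tau}=e^{-\tau A_0}u_t,\qquad u_t\geq0,\qquad\int_0^\infty u_t\,g_0\,ds\leq1.
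\end{equation}
In other words, $u_t(s)$ is the heat kernel $k_0(r,s,t)$ of $A_0$, and
$$
k_0(r,r,t)=u_t(r)=\|u_{t/2}\|^2.
$$
The following inequalities are derived in \cite[Sec.~4]{FK} from the partial wave expansion.

\begin{lemma}[Comparison]\label{comp}
For all $t>0$,
$$
k_0(r,r,t)\ \leq\ k(x,x,t)\ \leq\ g_0(r)\,k_0(r,r,t).
$$
\end{lemma}

\begin{proof}
By symmetry $\|k(y,\cdot,t/2)\|^2=k(x,x,t)$ whenever $|y|=r$, so the first bound is the triangle inequality for $u_{t/2}$. For the second, evaluate \eqref{average} at $x$ and drop the non-negative terms with $y\neq x$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

By Lemma~\ref{comp} it remains to estimate $k_0(r,r,t)$.

\subsection{Proof of Theorem \ref{thm:general}}

The key step is a pointwise bound on functions with bounded spectrum.

\begin{lemma}[Nikolskii-type inequality]\label{nik}
Let $R>0$ and let $f$ belong to the spectral subspace of $A_0$ for the interval $[0,R^{-2}]$. Then for all $s\geq0$,
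$$
f(s)^2\ \leq\ \frac{8\,\|f\|^2}{R\ g_0(\max\{s,R\})}\,.
$$
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the closed unit ball of this subspace. If $f\in\mathcal B$, then $\|f'\|\leq R^{-1}$ and $R^2A_0f\in\mathcal B$ by the spectral theorem. Since $g_0$ is non-decreasing,
\begin{equation}\label{far}
f(s)^2\leq2\int_s^\infty|ff'|\,da\leq\frac{2\,\|f\|\,\|f'\|}{g_0(s)}\leq\frac2{R\,g_0(s)}\,.
\end{equation}
This proves the claim for $s\geq R$. It also shows that $M=\sup_{f\in\mathcal B}\|f\|_\infty$ is finite.

The weak formulation of $A_0f$, in which test functions need not vanish at $0$, says that $(g_0f')'=-g_0\,A_0f$ and $(g_0f')(0)=0$. Using the monotonicity of $g_0$ again, we find for $f\in\mathcal B$ and a.e.\ $s$
$$
|f'(s)|=\frac1{g_0(s)}\,\Big|\int_0^s(A_0f)\,g_0\,da\Big|\leq s\,\|A_0f\|_\infty\leq\frac{s\,M}{R^2}\,.
$$
Hence $|f(s)|\leq|f(R)|+M/2$ for $s\leq R$. Together with \eqref{far} for $s\geq R$, this gives
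$$
M\leq\Big(\frac2{R\,g_0(R)}\Big)^{1/2}+\frac M2\,.
$$
Thus $M^2\leq8/(R\,g_0(R))$, which proves the claim for $s\leq R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $n\geq1$ let $v_n$ be the projection of $u_{t/2}$ onto the spectral subspace of $A_0$ for $[(n-1)/t,\,n/t)$. By \eqref{props},
$$
\|v_n\|^2=(u_{t/2},v_n)=(e^{-tA_0/2}v_n)(r).
$$
The function $e^{-tA_0/2}v_n$ has norm at most $e^{(1-n)/2}\|v_n\|$, and Lemma~\ref{nik} applies to it with $R=\sqrt{t/n}$. Therefore
$$
\|v_n\|^4\leq\frac{8\,\sqrt n\ e^{1-n}}{\sqrt t\ g_0\big(\max\{r,\sqrt{t/n}\}\big)}\ \|v_n\|^2.
$$
Since $k_0(r,r,t)=\sum_n\|v_n\|^2$, the theorem follows from Lemma~\ref{comp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For the lower bound we use a function which peaks at $r$, has width of order $\sqrt t$, and loses height at most at unit speed under the heat flow.

\begin{proposition}[One-dimensional lower bound]\label{lower}
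Assume \eqref{double}, let $t>0$ and put $\rho=2\sqrt{C_0t}$. Then
$$
k_0(r,r,t)\ \geq\ \frac1{8\,\rho\ g_0(r+\rho)}\,.
$$
\end{proposition}

\begin{proof}
For $s\geq0$ define
$$
\psi(s)=\int_r^sg_0\,da,\qquad h(s)=\int_r^s\frac{\psi}{g_0}\,da,\qquad f=(t-h)_+\,.
$$
Every point $a$ in the right half of the interval between $r$ and $s$ satisfies $a\geq s/2$, and hence $g_0(a)\geq g_0(s)/C_0$. Thus $|\psi(s)|/g_0(s)\geq|s-r|/(2C_0)$. As $\psi(s)$ has the sign of $s-r$, it follows that
$$
h(s)\geq\frac{(s-r)^2}{4C_0}\,.
$$
So $f$ is a Lipschitz function with $0\leq f\leq f(r)=t$, whose support is an interval $[\alpha,\beta]$ with $r\in[\alpha,\beta]\subset[r-\rho,r+\rho]$.

On this interval $g_0f'=-\psi$, and $\psi(\alpha)\leq0\leq\psi(\beta)$. Integrating by parts and using \eqref{props}, we obtain for $\tau>0$
$$
\frac d{d\tau}(u_\tau,f)=-\int_0^\infty u_\tau'\,f'\,g_0\,ds=\int_\alpha^\beta u_\tau'\,\psi\,ds
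=\big[u_\tau\,\psi\big]_\alpha^\beta-\int_\alpha^\beta u_\tau\,g_0\,ds\ \geq\ -1.
$$
As $\tau\to0$ we have $e^{-\tau A_0}f\to f$ in $H^1$, hence uniformly by \eqref{sob}, and so $(u_\tau,f)\to f(r)=t$. Consequently $(u_{t/2},f)\geq t/2$. By the Cauchy--Schwarz inequality,
$$
\frac{t^2}4\leq\|u_{t/2}\|^2\,\|f\|^2\leq k_0(r,r,t)\cdot2\rho\,t^2\,g_0(r+\rho),
$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\nu=\log_2C_0$. By \eqref{double} and monotonicity, $g_0(\kappa s)\leq C_0\,\kappa^\nu g_0(s)$ for all $\kappa\geq1$ and $s\geq0$. Since $r+\sqrt t\leq2\sqrt n\,\max\{r,\sqrt{t/n}\}$, Theorem~\ref{thm:general} gives the upper bound in \eqref{main} with the constant
$$
8\,C_0^2\sum_{n=1}^\infty n^{(1+\nu)/2}\,e^{1-n}.
$$
Since $r+\rho\leq2\sqrt{C_0}\,(r+\sqrt t)$, Proposition~\ref{lower} and Lemma~\ref{comp} give the lower bound with the constant $16\,C_0^{(5+\nu)/2}$.
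\end{proof}

\section{Applications: polynomial decay without doubling}\label{sec:appl}

The next statement follows by inserting its hypothesis, at $s=\sqrt{t/n}$, into Theorem~\ref{thm:general}.

\begin{corollary}\label{poly}
Let $\Gamma$ be a symmetric tree with $g_0(s)\geq m\,s^{d-1}$ for all $s>0$, where $m>0$ and $d\geq1$. Then for all $x\in\Gamma$ and $t>0$,
$$
k(x,x,t)\leq\frac{C_d}m\ t^{-d/2}\,g_0(|x|),\qquad C_d=8\sum_{n=1}^\infty n^{d/2}\,e^{1-n}.
$$
\end{corollary}

This contains the bound for trees of global dimension $d$ in \cite[Cor.~2.4]{FK}, which is the large-time input for the Lieb--Thirring inequalities in \cite[Thm.~6.1]{FK}. It also yields \cite[Thm.~2.5]{FK}, except for the value of the $d$-dependent constant. The assumption there is that for some $d>2$ and $S>0$,
$$
\Big(\int_0^sg_0\,da\Big)^{1-2/d}\int_s^\infty\frac{da}{g_0}\ \leq\ S^{-1}\qquad\text{for all }s>0.
$$
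Applying this at $2s$ and using monotonicity, we get $g_0(4s)\geq2Ss\,(s\,g_0(s))^{1-2/d}$. With $q(s)=s^{1-d}g_0(s)$ and $m=(2^{3-2d}S)^{d/2}$ this reads
$$
q(4s)\geq m^{2/d}\,q(s)^{1-2/d}.
$$
So $q(s)\geq m$ implies $q(4s)\geq m$. Since $q(s)\to\infty$ as $s\to0$, we have $q\geq m$ everywhere, and Corollary~\ref{poly} bounds $k(x,x,t)$ by a $d$-dependent constant times $(St)^{-d/2}g_0(|x|)$.

\end{document}
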